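# Light propagation limits mirror symmetry breaking of superradiance in a dipolar BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superradiant scattering from an elongated dipolar Bose-Einstein condensate (BEC) feeds two recoil modes at unequal rates. In the single-mode description, any difference between the rates sends almost all of the $N$ atoms into the faster mode as $N\to\infty$. We prove that this fails when the two scattered fields propagate through the sample in opposite directions. Starting from the full quantum master equation, we show that both modes keep a finite fraction of the atoms for every rate ratio between $1/4$ and $4$. We find these fractions in closed form over an explicit interval of macroscopic depletion. For equal rates, the mirror symmetry is broken spontaneously before saturation and is restored in that interval.

---

An elongated condensate under off-resonant light scatters collectively into two end-fire modes [1,2]. Seo *et al.* [3] showed that dipolar interactions break the mirror symmetry between these modes. They measured histograms of

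$$R_{\rm asym}=\frac{N_R-N_L}{N_R+N_L},$$

where $N_R$ and $N_L$ count the recoiling atoms, and modelled the process as collective decay at two rates $\Gamma_R$ and $\Gamma_L$. The histograms peaked further from $\pm1$ than expected from waveguide simulations [4], which they ascribed to imperfections such as decoherence or a non-uniform density.

The single-mode version of the two-rate model has been solved. For equal rates, the final $R_{\rm asym}$ is uniformly distributed [5]. For $\Gamma_R>\Gamma_L$, Mok *et al.* [6] proved that the slower mode receives only of order $N^{\Gamma_L/\Gamma_R}$ atoms, and they expected such winner-takes-all selection to survive in extended samples. The asymmetry then tends to a step function of the rate ratio [7].

Less is known when the light propagates. Maxwell-Schrödinger equations describe the spatial dynamics semiclassically [8], and quantum treatments of the early stage neglect the coupling between the two end-fire modes [9]. Recent exact large-$N$ solutions for waveguides hold at fixed optical depth, where the collectively emitted fraction vanishes [10].

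In this work, we treat the two counter-propagating channels quantum mechanically after a finite fraction of the condensate has been scattered. Propagation replaces the step by a smooth response and keeps $R_{\rm asym}$ away from $\pm1$. No decoherence is involved, and the result does not depend on the density profile.

**Model.** Each atom is at rest, $|0\rangle$, or in one of the recoil states $|R\rangle$ and $|L\rangle$. The light of channel $R$ passes the atoms in the order $1,\dots,N$, and that of channel $L$ in the reverse order. We write $i\prec j$ when atom $i$ is upstream of atom $j$ for the channel in question. Let $\sigma_j^\alpha=|\alpha\rangle\langle0|_j$ and $S_\alpha=\sum_j\sigma_j^\alpha$. Eliminating the light gives the cascaded master equation [11]

$$\dot\rho=\sum_{\alpha=R,L}\Gamma_\alpha\mathcal L_\alpha\rho,\qquad \mathcal L_\alpha\rho=\mathcal D[S_\alpha]\rho-i[H_\alpha,\rho],\tag{1}$$

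$$H_\alpha=\frac1{2i}\sum_{i\prec j}\left(\sigma_j^{\alpha\dagger}\sigma_i^\alpha-\sigma_i^{\alpha\dagger}\sigma_j^\alpha\right),$$

where $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. All atoms start in $|0\rangle$.

The terms $H_\alpha$ describe propagation, and dropping them gives the single-mode model. Optical phases and recoil energies are absorbed into the states, so the positions enter only through their order. As in the two-rate model of Ref. [3], the interactions enter through constant rates. We neglect higher and backward recoil orders, atomic motion, refraction and transverse structure.

**Mirror symmetry at macroscopic depletion.** Each channel has the usual superfluorescence delay [12],

$$t_\alpha=\frac{(\ln N)^2}{16N\Gamma_\alpha}.$$

Define $m(\tau)=0$ for $\tau\le1$. For $\tau>1$, let $m(\tau)\in(0,1)$ be the solution of

$$J(m)\equiv\mathsf E(1-m)-m\,\mathsf K(1-m)=\tau^{-1/2}.\tag{2}$$

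Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals as functions of the parameter. Since $J$ decreases from $J(0)=1$ to $J(1)=0$, the function $m$ is continuous and increases for $\tau>1$. Put $h_R=\Gamma_L/\Gamma_R$, $h_L=\Gamma_R/\Gamma_L$ and

$$T(h)=\begin{cases}\min\left\{\frac{17}9,\ (\sqrt{h+4}-\sqrt h)^2\right\},&0<h\le\frac43,\\[4pt] \dfrac{(4+h)^2}{16h},&\frac43\le h<4.\end{cases}\tag{3}$$

Note that $T(h)>1$ throughout.

**Theorem.** *Fix $\Gamma_R/\Gamma_L\in(1/4,4)$ and let $N\to\infty$ in Eq. (1).*

*(a) For each channel and each fixed $0<\tau<T(h_\alpha)$,*

$$N_\alpha(\tau t_\alpha)/N\to m(\tau)\quad\text{in probability}.$$

*(b) Let $m_\alpha=m(T(h_\alpha))>0$ and $\delta>0$. With probability tending to one, uniformly over all times $t\ge\max_\alpha T(h_\alpha)t_\alpha$ including $t=\infty$, both channels satisfy $N_\alpha\ge(m_\alpha-\delta)N$. Hence*

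$$-1+2m_R-2\delta\le R_{\rm asym}\le1-2m_L+2\delta.\tag{4}$$

*(c) Let $\Gamma_R=\Gamma_L$ and $t=\tau t_R$. For $0<\tau<1$, the distribution of $R_{\rm asym}$ tends to the uniform one on $[-1,1]$. For $1<\tau<6-2\sqrt5$, $R_{\rm asym}\to0$ in probability.*

The proof is in the Supplementary Note. Part (b) rules out winner-takes-all selection: the slower mode receives of order $N$ atoms rather than $N^{\Gamma_L/\Gamma_R}$. For equal rates, $m_\alpha\approx0.13$, so the limiting histogram has no weight beyond $|R_{\rm asym}|\approx0.74$, even at the end of the decay. The first half of part (c) reflects the familiar exponential statistics of a linear amplifier [13]. The second half shows that saturation removes this randomness.

The following picture explains the result, although the proof does not rely on it. Each field is strongest where it leaves the sample, so the two channels deplete opposite ends. At a fraction $\xi$ of the way along its path, channel $R$ saturates when $\xi t>t_R$. The amplification that saturates channel $L$ follows the straight line $t=(1-\xi)t_L$. This line misses the depleted region when $\xi(1-\xi)t_L<t_R$ for all $\xi$, which means $\Gamma_R<4\Gamma_L$.

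**Angle dependence of the asymmetry.** For a condensate of density $n_0$, the Bogoliubov energy of a recoiling atom is

$$\hbar\omega_\alpha=\sqrt{E_q\left[E_q+2gn_0\left(1+\epsilon_{dd}(3\cos^2\phi_\alpha-1)\right)\right]}.$$

Here $E_q$ is the free recoil energy, $g$ is the contact coupling, $\epsilon_{dd}$ is the relative dipolar strength, and $\phi_\alpha$ is the angle between the dipoles and the recoil. Following the f-sum rule argument of Ref. [3], we take $\Gamma_\alpha\propto E_q/\hbar\omega_\alpha$. Dipoles at an angle $\theta$ to the long axis have $\cos^2\phi_{R,L}=(1\pm\sin2\theta)/2$, so

$$\ln\frac{\Gamma_L}{\Gamma_R}=\operatorname{artanh}(\zeta\sin2\theta),\qquad\zeta=\frac{3gn_0\epsilon_{dd}}{E_q+gn_0(2+\epsilon_{dd})}.\tag{5}$$

The theorem applies at every angle when $\zeta<15/17$. This holds at any density if $\epsilon_{dd}\le5/6$. For the erbium experiment we estimate $E_q\approx2gn_0$ and $\epsilon_{dd}\approx0.5$. The largest rate ratio is then about $\sqrt2$, for which Eq. (4) limits the asymmetry toward the faster mode to about $0.85$.

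For $t>\min_\alpha t_\alpha$, and while both channels are within the range of part (a), the asymmetry has the deterministic limit

$$R_{\rm asym}=\frac{m(t/t_R)-m(t/t_L)}{m(t/t_R)+m(t/t_L)}.\tag{6}$$

To expand this for weak anisotropy, set $t=\tau\sqrt{t_Rt_L}$ with $1<\tau<6-2\sqrt5$, and use $J'(m)=-\mathsf K(1-m)/2$. To first order in $\zeta$,

$$R_{\rm asym}\simeq-\frac{J(m)}{2m\,\mathsf K(1-m)}\,\zeta\sin2\theta,\qquad m=m(\tau).\tag{7}$$

The response is a sinusoid whose amplitude does not depend on $N$. The single-mode model instead gives a square wave in $\theta$ at large $N$.

Several questions remain open. After the intervals in Eq. (3) we bound the asymmetry but do not determine it, and we do not show that the ratio $4$ is sharp. The large parameter is $\frac14\ln N$, which is only about $2.4$ in Ref. [3], so we claim no quantitative fit to those data. Our theorem also does not cover the two-level chain of Ref. [4], in which both directions share one final state.

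In conclusion, counter-propagation keeps both superradiant channels macroscopically populated for rate ratios up to four. Peaks at $R_{\rm asym}=\pm1$ are therefore not expected at large $N$ in this model, even for a perfectly coherent condensate.

## Supplementary Note

The proof has four steps. We first represent the unsaturated state as a random product state. We then build an exact nonlinear solution with the same seed. Next we show that the quantum state follows this solution despite the second channel. Finally we show that the scattered fraction does not depend on the seed.

**Notation and growth of errors.** Call the channel under study $a$ and the other one $b$, and put $h=\Gamma_b/\Gamma_a$. Number the atoms along the light of $a$. Write $\sigma_j=\sigma_j^a$ and $\sigma_j'=\sigma_j^b$, and let $P_j^0,P_j^a,P_j^b$ be the level projectors. Set

$$\Lambda=\tfrac14\ln N,\qquad\epsilon=\Lambda/N,\qquad x_j=j\epsilon.$$

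We measure time in units of $t_a/\Lambda$, so the generator is $\epsilon(\mathcal L_a+h\mathcal L_b)$. Unless stated otherwise, $0\le x\le\Lambda$ and $0\le t\le2\Lambda$. The letters $c$ and $C$ denote positive constants independent of $N$.

For a random $X$ and a deterministic $Y$, we write $X\preceq Y$ if $(\mathbb E|X|^k)^{1/k}\le N^\delta Y$ for every $k\ge1$, every $\delta>0$ and all large $N$, uniformly in position and time. Powers of $\Lambda$ are $\preceq1$. We estimate products, sums and stochastic integrals by the Hölder, Minkowski and Burkholder inequalities.

Fix $1<\tau_2<T(h)$. Since $T(h)\le\min(17/9,\,1+1/h)$, a number $\tau_1$ slightly above $\tau_2-1$ satisfies

$$\tau_1<\min(1,1/h),\qquad\tau_2-\tau_1<1,\qquad\tau_2+8\tau_1<9.\tag{S1}$$

Put $t_1=\tau_1\Lambda$ and $t_2=\tau_2\Lambda$. The linear amplitudes of the two channels will be bounded by

$$U(x,t)=N^{-1/2}e^{2\sqrt{xt}},\qquad V(x,t)=N^{-1/2}e^{2\sqrt{h(\Lambda-x)t}}.$$

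For $f\ge0$, define

$$\hat f(x,t)=\sup_{x'\le x,\ t'\le t}f(x',t')\,e^{2\sqrt{(x-x')(t-t')}}.$$

The inequality $\sqrt{x't'}+\sqrt{(x-x')(t-t')}\le\sqrt{xt}$ gives $\hat U=U$ and $\hat{\hat f}=\hat f$.

*Lemma 1.* Suppose $0\le y_j(t)\le g_j(t)+\epsilon\int_{t_0}^t\sum_{i<j}y_i\,ds$ and $g_j(t)\preceq f(x_j,t)$. Then $y_j(t)\preceq\hat f(x_j,t)$. The same holds with $\int_0^xdx'$ in place of $\epsilon\sum_{i<j}$.

*Proof.* Iterate the inequality. The $(k+1)$-th kernel is at most $\epsilon[(x_j-x_i)(t-s)]^k/k!^2$. These bounds sum to $\epsilon I_0(2\sqrt{(x_j-x_i)(t-s)})$, and the Bessel function obeys $I_0(z)\le e^z$. ∎

Every error below is controlled by $F=\hat f$, where

$$f=N^{-1}+U^3\,\mathbf 1_{t\le t_1}+N^{-1/2}\,\mathbf 1_{t\ge t_1}+U\min(1,V).\tag{S2}$$

The last term measures the disturbance of channel $a$ by channel $b$.

*Lemma 2.* $F(\Lambda,t_2)\le N^{-c}$.

*Proof.* Write $x'=\xi\Lambda$ and $t'=\tau\Lambda$. Then $U=N^{(\sqrt{\xi\tau}-1)/2}$, $V=N^{(\sqrt{h(1-\xi)\tau}-1)/2}$, and the growth factor is $N^{\sqrt{(1-\xi)(\tau_2-\tau)}/2}$.

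The first and third terms of $f$ give negative powers of $N$ because $\tau_2<4$ and $\tau_2-\tau_1<1$. So does the second, because for $\tau\le\tau_1$,

$$3\sqrt{\xi\tau}+\sqrt{(1-\xi)(\tau_2-\tau)}\le\sqrt{\tau_2+8\tau_1}<3.$$

For the fourth term, use $\min(1,V)\le V^\kappa$ with $0\le\kappa\le1$. We need

$$\sqrt{\xi\tau}+\kappa\sqrt{h(1-\xi)\tau}+\sqrt{(1-\xi)(\tau_2-\tau)}<1+\kappa.$$

The left side is the matrix $\begin{pmatrix}1&\kappa\sqrt h\\0&1\end{pmatrix}$ evaluated between the vectors $(\sqrt\tau,\sqrt{\tau_2-\tau})$ and $(\sqrt\xi,\sqrt{1-\xi})$. It is therefore at most $\sqrt{\tau_2}\,(\kappa\sqrt h+\sqrt{\kappa^2h+4})/2$. Take $\kappa=1$ for $h\le4/3$, and $\kappa=2/h-1/2$ otherwise. The required inequality then follows from $\tau_2<T(h)$. ∎

**Quantum initiation.** We represent vacuum fluctuations by classical noise, in the spirit of Refs. [12,13], and bound the resulting error. Let $W$ and $W'$ be independent complex Wiener processes with $|dW|^2=|dW'|^2=dt$. Consider unit vectors $\Phi_j=\psi_j^\circ|0\rangle+u_j^\circ|a\rangle+v_j^\circ|b\rangle$ that start from $|0\rangle$ and obey the Itô equations

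$$du_j^\circ=\psi_j^\circ\,d\mathcal A_j-\tfrac\epsilon2u_j^\circ dt,\qquad dv_j^\circ=\psi_j^\circ\,d\mathcal B_j-\tfrac{h\epsilon}2v_j^\circ dt,$$

$$d\psi_j^\circ=-u_j^\circ\,d\bar{\mathcal A}_j-v_j^\circ\,d\bar{\mathcal B}_j-\tfrac{(1+h)\epsilon}2\psi_j^\circ dt,$$

where

$$d\mathcal A_j=\epsilon\sum_{i<j}\bar\psi_i^\circ u_i^\circ\,dt+\sqrt\epsilon\,dW,\qquad d\mathcal B_j=h\epsilon\sum_{i>j}\bar\psi_i^\circ v_i^\circ\,dt+\sqrt{h\epsilon}\,dW'.$$

These equations preserve the norms. Lemma 1 and its mirror image give $u_j^\circ\preceq U$ and $v_j^\circ\preceq V$. Integrating the third equation then gives $1-\psi_j^\circ\preceq U^2+V^2$.

The linearized continuum solution is

$$u^{\rm lin}(x,t)=\sqrt\epsilon\int_0^tI_0\big(2\sqrt{x(t-s)}\big)\,dW(s).$$

It satisfies $u^{\rm lin}=\sqrt\epsilon\,W+\int_0^t\!\int_0^xu^{\rm lin}$ and $\partial_xu^{\rm lin}\preceq U$. For $t\le t_1$ we have $U,V\le N^{-c}$. Subtract this equation from the one for $u_j^\circ$. The Riemann-sum error and the Itô correction are $\preceq N^{-1}$, and the nonlinear terms are $\preceq U(U^2+V^2)$ at upstream points. By Lemma 1,

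$$u_j^\circ-u^{\rm lin}(x_j,t)\preceq F(x_j,t)\qquad(t\le t_1).\tag{S3}$$

*Lemma 3.* Let $\varrho$ be the projector on $\Phi=\bigotimes_j\Phi_j$. Then $\|\rho(t_1)-\mathbb E\varrho(t_1)\|_1\le N^{-c}$.

*Proof.* Put $p_j=\bar u_j^\circ\psi_j^\circ$, $\delta\sigma_j=\sigma_j-p_j$ and $\delta S=\sum_j\delta\sigma_j$. By Itô's formula, channel $a$ contributes $\epsilon\mathcal M\varrho$ to the drift of $\varrho$, where

$$\mathcal M=\mathcal D[S_a]+\mathcal D[S_a^\dagger]+\Big[\sum_{i<j}(\bar p_i\sigma_j-p_i\sigma_j^\dagger),\ \cdot\ \Big].$$

Let $\delta H$ be $H_a$ with each $\sigma$ replaced by $\delta\sigma$. Expanding $H_a$ and $\mathcal D[S_a^\dagger]$ about the $p_j$ gives the identity

$$\mathcal L_a-\mathcal M=\tfrac12\Big[\sum_j(\bar p_j\sigma_j-p_j\sigma_j^\dagger),\ \cdot\ \Big]-\mathcal D[\delta S^\dagger]-i[\delta H,\ \cdot\ ].$$

On the product state $\varrho$, the first term has trace norm at most $C\sqrt N$.

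Let $\eta^2=\max_j(1-|\psi_j^\circ|^2)$. The vectors $\delta\sigma_j\Phi_j$ and $\delta\sigma_j^\dagger\Phi_j$ are orthogonal to $\Phi_j$, and the second has norm $|u_j^\circ|\sqrt{1-|\psi_j^\circ|^2}\le\eta^2$. For $i\ne j$, the vectors $\delta\sigma_i\delta\sigma_j^\dagger\Phi$ belonging to different pairs $\{i,j\}$ are orthogonal. Any sum of the $\delta\sigma_i\delta\sigma_j^\dagger\Phi$ with bounded coefficients, including $i=j$, therefore has norm at most $CN\eta^2$. This bounds the other two terms by $CN\eta^2$. Channel $b$ is treated in the same way.

The drift of $\varrho$ thus differs from the true generator by at most $C\Lambda(N^{-1/2}+\eta^2)$ in trace norm. A union bound over the atoms gives $\eta^2\preceq U(\Lambda,t_1)^2+V(0,t_1)^2\le N^{-c}$. Duhamel's formula and the contractivity of the evolution complete the proof. ∎

**An exact solution with the same seed.** The semiclassical equations of one channel are

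$$\partial_tu=E\psi,\qquad\partial_t\psi=-\bar Eu,\qquad\partial_xE=\bar\psi u.\tag{S4}$$

They are integrable [14,15]. We use a multisoliton solution in the operator form of Ref. [16] and verify it directly.

Let $n=\lceil9\Lambda\rceil$ and $\lambda_k=-ie^{i\pi(k-1/2)/n}$ for $k=1,\dots,n$. These points lie on the unit circle and have $\operatorname{Re}\lambda_k\ge1/n$. Let $\mathbf c$ be the vector with entries $c_k=\sqrt{2\operatorname{Re}\lambda_k}$. Let $A$ be lower triangular, with $A_{kk}=\lambda_k$ and $A_{kl}=c_kc_l$ for $k>l$. With $\mathbf d=A^{-1}\mathbf c$,

$$A+A^\dagger=\mathbf c\mathbf c^\dagger,\qquad A^{-1}+(A^{-1})^\dagger=\mathbf d\mathbf d^\dagger.$$

Taking traces gives $\|\mathbf c\|^2=\|\mathbf d\|^2\le2n$. Triangularity then gives $\|A\|,\|A^{-1}\|\le1+2n$. Also $\|e^{-sA}\|\le1$ for $s\ge0$.

Take $Z=e^{At+A^{-1}x}Z_0$, with $Z_0$ commuting with $A$. Put $G=(1+ZZ^\dagger)^{-1}$ and $G'=(1+Z^\dagger Z)^{-1}$, and define

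$$E=\mathbf c^\dagger GZ\mathbf c,\qquad u=\mathbf c^\dagger GZ\mathbf d,\qquad\psi=1-\mathbf c^\dagger(1-G')\mathbf d.\tag{S5}$$

Using $GZ=ZG'$ and $Z^\dagger GZ=1-G'$, we find

$$\partial_t(GZ)=GZ\,[A-\mathbf c\mathbf c^\dagger(1-G')],\qquad\partial_x(GZ)=GZ\,[A^{-1}-\mathbf d\mathbf d^\dagger(1-G')],$$

$$\partial_tG'=-(GZ)^\dagger\mathbf c\mathbf c^\dagger GZ.$$

These three identities give Eq. (S4). The quantity $|u|^2+|\psi|^2$ is conserved, and it equals $1$ because $Z\to0$ as $t\to-\infty$. Since $\|GZ\|\le1$, we also have $\partial_xu,\partial_x\psi\preceq1$. The function $\Theta=\ln\det(1+ZZ^\dagger)$ satisfies

$$\partial_t\Theta=\mathbf c^\dagger(1-G)\mathbf c,\qquad\partial_t^2\Theta=|E|^2,\qquad\partial_x\partial_t\Theta=|u|^2.\tag{S6}$$

We now choose $Z_0$. Let $\Pi_k$ be the rank-one spectral projectors of $A$. No left or right eigenvector is orthogonal to $\mathbf c$, since its eigenvalue would then have zero real part. Hence $\mathbf c^\dagger\Pi_k\mathbf c\ne0$, and we can define

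$$Y=e^{At+A^{-1}x}\sum_k\frac{\Pi_k}{2n\,\mathbf c^\dagger\Pi_k\mathbf c},\qquad\mathcal K(x,t)=\mathbf c^\dagger Y\mathbf c=\frac1{2n}\sum_ke^{\lambda_kt+x/\lambda_k}.$$

The points $\pm\lambda_k$ are equally spaced on the circle. Expanding the exponential shows that its average over all $2n$ points differs from $I_0(2\sqrt{xt})$ by at most $\sum_{l\ge2n}(|t|+x)^l/l!$. This is less than $1$ for $|t|+x\le3\Lambda$. Each term at $-\lambda_k$ has modulus at most $1$ when $t\ge-x$. Therefore

$$|\mathcal K-I_0(2\sqrt{xt})|\le2\quad(-x\le t\le2\Lambda),\qquad|\mathcal K|\le e^{-|t+x|/n}\quad(t<-x).\tag{S7}$$

For negative $t$, $I_0(2\sqrt{xt})$ is an ordinary Bessel function of modulus at most $1$.

The integrals of $e^{-sA}\mathbf c\mathbf c^\dagger e^{-sA^\dagger}$ and of $e^{-sA^\dagger}\mathbf c\mathbf c^\dagger e^{-sA}$ over $s>0$ both equal the identity. The Hilbert-Schmidt norm of $Y$ is thus

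$$\|Y\|_{\rm HS}^2=\int_0^\infty s\,|\mathcal K(x,t-s)|^2ds\preceq e^{4\sqrt{xt}}.$$

We take $Z=N^{-1/2}BAY$, with either

$$B=B_W=\sqrt\Lambda\int_0^{t_1}e^{-sA}dW(s)\qquad\text{or}\qquad B=1.$$

In both cases $\|B\|\preceq1$ and $\|Z\|\preceq U$. Equation (S5) then gives

$$u,E\preceq U,\qquad1-\psi\preceq U^2,\qquad u-\mathbf c^\dagger Z\mathbf d\preceq U^3.\tag{S8}$$

In particular, $E(0,t)\preceq N^{-1/2}$. For $B=B_W$ we have $\mathbf c^\dagger Z\mathbf d=\sqrt\epsilon\int_0^{t_1}\mathcal K(x,t-s)\,dW(s)$. By Eqs. (S7) and (S8),

$$u(x,t_1)-u^{\rm lin}(x,t_1)\preceq U^3+N^{-1/2}.\tag{S9}$$

**Quantum dynamics in the depleted condensate.** Fix the noise, take $B=B_W$, and evolve $\varrho(t_1)$ with the full two-channel master equation. Brackets denote expectations in this state, and $\|X\|_\rho=\langle X^\dagger X\rangle^{1/2}$. By Lemma 3, the noise average of this state remains within $N^{-c}$ of $\rho(t)$.

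We count the atoms that leave the classical solution, adapting the method of Ref. [17]. Write $u_j=u(x_j,t)$ and $\psi_j=\psi(x_j,t)$, and now let $p_j=\bar u_j\psi_j$. Define

$$|\chi_j\rangle=-\bar u_j|0\rangle+\bar\psi_j|a\rangle,\qquad Q_j=|\chi_j\rangle\langle\chi_j|,\qquad y_j=\|Q_j\|_\rho,\qquad w_j=\|P_j^b\|_\rho.$$

An atom in $|b\rangle$ is not counted by $Q_j$. This allows us to follow channel $a$ through regions that channel $b$ has depleted. Direct expansion gives

$$\begin{aligned}\sigma_j-p_j(1-P_j^b)&=\psi_j|\chi_j\rangle\langle0|-\bar u_j|a\rangle\langle\chi_j|,\\ P_j^a-|u_j|^2(1-P_j^b)&=\psi_j|\chi_j\rangle\langle a|+\bar u_j|0\rangle\langle\chi_j|.\end{aligned}\tag{S10}$$

*Lemma 4.* Let $X=\sum_{i\in I}o_i$, where $I$ is any set of atoms and $o_i$ is given by one of the two lines of Eq. (S10). Then $\|X\|_\rho\le\sum_{i\in I}y_i+C\sqrt N$.

The coefficient $1$ in front of the sum is essential, because it sets the growth exponent in Lemma 1.

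*Proof.* Consider the first line. The second follows by exchanging $0$ and $a$ in the projectors below. The operator $X_i=X-o_i$ commutes with atom $i$, and $\|[X_i,X_i^\dagger]\|\le CN$. Two applications of the Cauchy-Schwarz inequality give

$$\begin{aligned}|\langle X_i^\dagger o_i\rangle|&\le y_i\left(|\psi_i|\langle P_i^0X_iX_i^\dagger\rangle^{1/2}+|u_i|\langle P_i^aX_i^\dagger X_i\rangle^{1/2}\right)\\&\le y_i\left(\|X_i\|_\rho^2+CN\right)^{1/2}.\end{aligned}$$

Summing over $i$ yields $\|X\|_\rho^2\le\big(\sum_iy_i\big)\big(\|X\|_\rho+C\sqrt N\big)+CN$, which implies the claim. ∎

Put $D_j=\epsilon\sum_{i<j}\sigma_i-\bar E(x_j,t)$ and $S_j'=\sum_{i>j}\sigma_i'$. Equation (S4) gives $\dot Q_j=[E\sigma_j-\bar E\sigma_j^\dagger,Q_j]$. Together with the master equation, this yields

$$\frac{d}{dt}y_j^2=\big\langle[Q_j,\,D_j^\dagger\sigma_j-D_j\sigma_j^\dagger]\big\rangle+2h\epsilon\operatorname{Re}\big\langle S_j'^\dagger[Q_j,\sigma_j']\big\rangle+O(\epsilon).$$

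The last term is the single-atom decay. For the first term, we use

$$\|D_j^\dagger\sigma_j-D_j\sigma_j^\dagger\|_\rho^2=\langle P_j^0D_jD_j^\dagger+P_j^aD_j^\dagger D_j\rangle\le\|D_j\|_\rho^2+\epsilon^2N.$$

For the second, we use $[Q_j,\sigma_j']=\bar u_j|b\rangle\langle\chi_j|$. Hence

$$\frac d{dt}y_j^2\le2y_j\left(\|D_j\|_\rho+\epsilon\sqrt N+h\epsilon|u_j|\,\|S_j'\|_\rho\right)+C\epsilon.$$

Differentiating $[y_j^2+C\epsilon(t_2-t)]^{1/2}$ turns this into

$$y_j(t)\le y_j(t_1)+\int_{t_1}^t\left(\|D_j\|_\rho+h\epsilon|u_j|\,\|S_j'\|_\rho\right)ds+C\Lambda^2N^{-1/2}.\tag{S11}$$

We first apply Lemma 4 and Eq. (S11) with the channels exchanged and with the trivial solution $(u,\psi,E)=(0,1,0)$. Then $Q_j=P_j^b$ and the cross term vanishes, so

$$w_j(t)\le|v_j^\circ(t_1)|+h\epsilon\int_{t_1}^t\sum_{i>j}w_i\,ds+C\Lambda^2N^{-1/2}.$$

The mirror image of Lemma 1 gives $w_j\preceq V$. Since $w_j\le1$ and $V$ decreases with $x$,

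$$w_j\preceq\min(1,V),\qquad\epsilon\|S_j'\|_\rho\preceq\min(1,V).\tag{S12}$$

We return to channel $a$. Equations (S10) and Lemma 4 give

$$\|D_j\|_\rho\le\epsilon\sum_{i<j}(y_i+|u_i|w_i)+C\epsilon\sqrt N+\Big|\epsilon\sum_{i<j}\bar p_i-E(x_j,t)\Big|.$$

The last term consists of $E(0,t)$ and a Riemann-sum error, so it is $\preceq N^{-1/2}$. The initial value is $y_j(t_1)=|\psi_ju_j^\circ-u_j\psi_j^\circ|$, which is $\preceq F$ by Eqs. (S3), (S8) and (S9). By Eq. (S12), the terms involving channel $b$ are also $\preceq F$. Lemmas 1 and 2 now give $y_j\preceq F\le N^{-c}$ for $t_1\le t\le t_2$.

Finally, apply Lemma 4 to the second line of Eq. (S10). By Eq. (S6), $\int_0^\Lambda|u|^2dx=\partial_t\Theta(\Lambda,t)-\partial_t\Theta(0,t)$, and $\partial_t\Theta(0,t)\preceq N^{-1}$. We obtain

$$\left\|\frac{N_a}N-\frac{\partial_t\Theta(\Lambda,t)}\Lambda\right\|_\rho\preceq N^{-c}\qquad(t_1\le t\le t_2).\tag{S13}$$

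**Independence of the seed.** Denote $\Theta$ for the two choices of $B$ by $\Theta_W$ and $\Theta_1$. The eigenvalues of $B_W$ are centred complex Gaussians of variance at least $1$, and $\mathbb E\|B_W\|_{\rm HS}^2=O(\Lambda^3)$. With probability $1-O(1/\Lambda)$, we therefore have $|\det B_W|\ge\Lambda^{-n}$ and $\|B_W\|\le\Lambda^2$. On this event, every matrix $X\ge0$ satisfies

$$\Lambda^{-6n}\det(1+X)\le\det(1+B_WXB_W^\dagger)\le\Lambda^{4n}\det(1+X).$$

The lower bound uses $1+B_WXB_W^\dagger\ge\Lambda^{-4}B_W(1+X)B_W^\dagger$. The upper bound uses $\det(1+B_WXB_W^\dagger)=\det(1+X^{1/2}B_W^\dagger B_WX^{1/2})$. Consequently,

$$|\Theta_W-\Theta_1|\le6n\ln\Lambda=o(\Lambda^2).\tag{S14}$$

To evaluate $\Theta_1$, we use the Burnham-Chiao solution [18] of Eq. (S4). It is $u^*=\sin\varphi$, $\psi^*=\cos\varphi$, $E^*=\partial_t\varphi$, where $\varphi$ depends only on $z=2\sqrt{xt}$ and

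$$\varphi''+\varphi'/z=\sin\varphi\cos\varphi,\qquad\varphi(0)=N^{-1/2},\qquad\varphi'(0)=0.$$

Equivalently, $\varphi=N^{-1/2}+\int_0^t\!\int_0^x\sin\varphi\cos\varphi$. Thus $|\varphi|\le U$ and $\varphi-N^{-1/2}I_0(z)\preceq U^3$.

Compare this with the solution for $B=1$ through $y=|\psi u^*-u\psi^*|$. Equations (S7) and (S8) give $y(x,t_1)\preceq U^3+N^{-1/2}$. The quantity $y$ is half the distance between the two Bloch vectors, so it bounds the differences in both $\bar\psi u$ and $|u|^2$. Equation (S4) gives

$$\partial_ty\le|E-E^*|\le|E(0,t)|+\int_0^xy\,dx'.$$

Hence $y\preceq F$ for $t_1\le t\le t_2$. Before $t_1$, both $u$ and $u^*$ are $\preceq N^{-c}$.

Define $\mu(z)=\sin^2\varphi-\varphi'^2$. Then $\mu'=2\varphi'^2/z$ and $(z^2\mu)'=2z\sin^2\varphi$. The second identity says that $\mu(2\sqrt{\Lambda t})$ is the average of $|u^*|^2$ over the sample. Therefore, uniformly for $0\le\tau\le\tau_2$,

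$$\Lambda^{-1}\partial_t\Theta_1(\Lambda,\tau\Lambda)=\mu(2\Lambda\sqrt\tau)+o(1).\tag{S15}$$

*Lemma 5.* $\mu(2\Lambda\sqrt\tau)\to m(\tau)$ for $0\le\tau\le2$.

*Proof.* Put $s=z/2\Lambda$. For $s<1$ we have $\mu\le\varphi^2\le e^{4\Lambda(s-1)}\to0$. For $s\ge1/2$, the functions $\mu(2\Lambda s)$ are nondecreasing and uniformly Lipschitz. Let $\bar\mu$ be any subsequential limit. Then $\bar\mu(1)=0$.

Where $0<\bar\mu<1$, the motion is an oscillation of bounded period with friction $O(1/\Lambda)$, so the one-frequency averaging theorem applies [19]. The action is

$$J(\mu)=\int_{\arcsin\sqrt\mu}^{\pi/2}\sqrt{\sin^2\varphi-\mu}\,d\varphi,$$

which equals the expression in Eq. (2). The period average of $\varphi'^2$ is $-J/2J'$. Thus $d\bar\mu/ds=-J/(sJ')$, and $sJ(\bar\mu)$ is constant. The lemma follows once we show that $\bar\mu>0$ for all $s>1$.

Since $\sin^2\varphi\ge\mu>0$, the angle stays in $(0,\pi)$. Fix a small $\eta>0$. As long as $\varphi\le\eta$, the integral equation gives $\varphi\ge N^{-1/2}I_0(z\sqrt{1-\eta^2})$. For large $N$, $\varphi$ therefore reaches $\eta$ before $z=2\Lambda(1+\eta^2)$.

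Now consider $\Lambda\le z\le4\Lambda$ while $\mu\le1/2$. In the strip $\pi/3\le\varphi\le2\pi/3$ we have $\varphi'^2\ge1/4$. Each crossing of the strip takes a bounded time and raises $\mu$ by at least $1/(4\Lambda)$.

Below the strip, $(z\varphi')'\ge cz\varphi$. During one visit, $\varphi$ therefore grows at least as a hyperbolic cosine on either side of its minimum $\varphi_{\min}$, and the visit lasts at most $C\ln(2/\varphi_{\min})$. The same holds for $\pi-\varphi$ above the strip. The initial passage from $\eta$ to the strip takes $O(\ln(1/\eta))$. After $k$ crossings, $\varphi_{\min}^2\ge\mu\ge k/(4\Lambda)$.

For small $\nu>0$, summing these durations shows that $\lceil4\nu\Lambda\rceil$ crossings take a time $O(\Lambda\nu\ln(1/\nu))$, unless $\mu$ exceeds $1/2$ first. Hence $\bar\mu\ge\nu$ at $s=1+\eta^2+O(\nu\ln(1/\nu))$. Both $\eta$ and $\nu$ are arbitrarily small. ∎

**Proof of the theorem.** We have $\Theta_1(\Lambda,0)\le\|Z\|_{\rm HS}^2\to0$. Equations (S14) and (S15) and Lemma 5 then give

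$$\Lambda^{-2}\Theta_W(\Lambda,\tau\Lambda)\to\int_0^\tau m(\tau')\,d\tau'$$

in probability for $\tau\le\tau_2$. By Eq. (S6), $\Theta_W$ is convex in time. Bounding its derivative by difference quotients gives $\Lambda^{-1}\partial_t\Theta_W(\Lambda,\tau\Lambda)\to m(\tau)$ for $0<\tau<\tau_2$. Equation (S13) and Lemma 3 now prove part (a) for $\tau_1\le\tau<\tau_2$, and $\tau_2<T(h)$ was arbitrary.

The numbers $N_R$ and $N_L$ commute with $H_\alpha$ and $S_\alpha^\dagger S_\alpha$. A jump $S_\alpha$ raises $N_\alpha$ by one and leaves the other number unchanged. Both numbers are therefore nondecreasing along every quantum trajectory. This extends part (a) to $\tau<\tau_1$, where $m=0$.

The same monotonicity, with the continuity of $m$, gives $N_\alpha\ge(m_\alpha-\delta)N$ at all later times with probability tending to one. Since $N_R+N_L\le N$,

$$-1+2N_R/N\le R_{\rm asym}\le1-2N_L/N.$$

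This proves part (b).

The second half of part (c) follows from part (a), because $T(1)=6-2\sqrt5$. For the first half, take $h=1$ and $\tau_1=\tau\in(0,1)$. Lemma 3 and Eq. (S3) require only the first condition in Eq. (S1), and here $F(\Lambda,t_1)\le N^{-c}U(\Lambda,t_1)$.

Let $\mathcal N=\epsilon\sum_jI_0(2\sqrt{x_jt_1})^2=N^{1+o(1)}U(\Lambda,t_1)^2$, which diverges. Atoms with $x_j<\Lambda-\sqrt\Lambda$ contribute negligibly to $\mathcal N$ and to $\sum_j|u^{\rm lin}(x_j,t_1)|^2$. For the others, $I_0(2\sqrt{x(t_1-s)})/I_0(2\sqrt{xt_1})\to e^{-s/\sqrt\tau}$, with an exponentially decaying majorant. Hence, in probability,

$$\frac1{\mathcal N}\sum_j|u_j^\circ|^2\to\left|\int_0^\infty e^{-s/\sqrt\tau}\,dW(s)\right|^2.$$

In the product state, $N_a$ is a sum of independent Bernoulli variables, so it concentrates at $\sum_j|u_j^\circ|^2$. The same argument applies to $N_b$ with $W'$. Thus $N_a/\mathcal N$ and $N_b/\mathcal N$ tend to independent, identically distributed exponential variables. Their normalized difference is uniform on $[-1,1]$. ∎

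## References

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] S. Inouye *et al.*, Science **285**, 571 (1999).

[3] B. Seo, M. Huang, Z. Chen, M. K. Parit, Y. He, P. Chen and G.-B. Jo, arXiv:2210.01586.

[4] S. Cardenas-Lopez, S. J. Masson, Z. Zager and A. Asenjo-Garcia, Phys. Rev. Lett. **131**, 033605 (2023).

[5] A. Piñeiro Orioli, J. K. Thompson and A. M. Rey, Phys. Rev. X **12**, 011054 (2022).

[6] W.-K. Mok, S. J. Masson, D. M. Stamper-Kurn, T. Zelevinsky and A. Asenjo-Garcia, arXiv:2407.04129.

[7] R. Holzinger, N. S. Bassler, J. Lyne, S. F. Yelin and C. Genes, arXiv:2511.02390.

[8] O. Zobay and G. M. Nikolopoulos, Phys. Rev. A **73**, 013620 (2006).

[9] L. F. Buchmann, G. M. Nikolopoulos, O. Zobay and P. Lambropoulos, arXiv:1011.6103 and arXiv:1102.5199.

[10] M. Eltohfa and F. Robicheaux, arXiv:2603.04660.

[11] C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. **70**, 2273 (1993).

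[12] D. Polder, M. F. H. Schuurmans and Q. H. F. Vrehen, Phys. Rev. A **19**, 1192 (1979).

[13] F. Haake, H. King, G. Schröder, J. Haus and R. Glauber, Phys. Rev. A **20**, 2047 (1979).

[14] M. J. Ablowitz, D. J. Kaup and A. C. Newell, J. Math. Phys. **15**, 1852 (1974).

[15] I. R. Gabitov, V. E. Zakharov and A. V. Mikhailov, Sov. Phys. JETP **59**, 703 (1984); Theor. Math. Phys. **63**, 328 (1985).

[16] V. A. Marchenko, *Nonlinear Equations and Operator Algebras* (Reidel, 1988).

[17] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[18] D. C. Burnham and R. Y. Chiao, Phys. Rev. **188**, 667 (1969).

[19] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), Sec. 52.
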